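\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Kl}{Kl}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\chib}{\overline{\chi}}
\newcommand{\sums}{\sideset{}{^*}\sum}

\begin{document}

\title{\scshape The Voronoi formula and a factorization\\ of the Hecke relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K{\i}ral and Zhou showed that the Hecke relations and the functional equations of character twists imply the Voronoi formula on $\GL(N)$. We give a short proof of their theorem that needs no double Dirichlet series. Each Hecke relation factors into $N$ divisor sums, each acting on two adjacent indices. This reduces the formula, for every $N\geq 2$ and every modulus, to one identity for a single Gauss sum.
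\end{abstract}

\section{Introduction}

The Voronoi formula on $\GL(N)$ turns a sum of Fourier coefficients against an additive character into a dual sum against hyper-Kloosterman sums. Miller and Schmid obtained it from automorphic distributions, first for $N=3$ in \cite{MS1} and then in general in \cite{MS2}. Goldfeld and Li \cite{GL1,GL2} gave classical treatments. There are adelic versions by Ichino and Templier \cite{IT} and by Corbett \cite{Co}, and Jiang and Li \cite{JL} derived the formula from Godement--Jacquet theory. These works all start from a cusp form.

K{\i}ral and Zhou \cite{KZ} removed the assumption of automorphy. They deduced the formula from the Hecke relations and the functional equations of the twists by primitive Dirichlet characters. Special cases of this implication appear in \cite{DI}, \cite{GL1} and \cite{Zh}, and \cite{B+} contains a version in degree two with level. The difficulty lies in the imprimitive characters of a general modulus. In \cite{KZ} these are handled by expanding a double Dirichlet series in two ways, matching one expansion with an average of Voronoi formulas through a change of $N-1$ variables, and then undoing the average. We know of no other proof under the same hypotheses.

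In this article we prove their theorem directly, by showing that the contributions of a character to the two sides of the formula are the two sides of its functional equation, multiplied by the same finite sum.

The method is as follows. Regard the coefficients as a function $B$ on $\N^{N-1}$, and let $L$ and $\widetilde L$ be the two $L$-functions in a twisted functional equation. The Hecke relations can be written as
\[
U_{N-1}\cdots U_1U_0B=L\cdot B,\qquad V_0V_1\cdots V_{N-1}B=\widetilde L\cdot B,
\]
where $U_j$ and $V_j$ are sums over one divisor, and $U_i$ commutes with $V_j$ for $i>j$. Cancelling $W=V_0U_{N-1}\cdots U_1$ from both equations gives
\[
(V_0^{-1}U_0)B=L\cdot W^{-1}B,\qquad
(U_1^{-1}V_1)\cdots(U_{N-1}^{-1}V_{N-1})B=\widetilde L\cdot W^{-1}B.
\]
The matrix entries of each operator in parentheses are normalized Gauss sums. This accounts for the one Gauss sum on the left of the Voronoi formula and the $N-1$ Gauss sums on the right.

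\medskip

We now state the result. Write $e(x)=\exp(2\pi ix)$ and $\N=\{1,2,\dots\}$. A star on a sum restricts it to reduced residues, and a bar on a residue denotes its inverse. Fix $N\geq2$, $c\in\N$ and $\q=(q_1,\dots,q_{N-2})\in\N^{N-2}$. The symbol $\sum_{\dd}$ denotes the finite sum over those $\dd=(d_1,\dots,d_{N-2})\in\N^{N-2}$ for which all of
\begin{equation}\label{eq:cj}
c_0=c,\qquad c_j=\frac{q_jc_{j-1}}{d_j}\quad(1\leq j\leq N-2)
\end{equation}
are integers. For such $\dd$, for $(a,c)=1$ and for $n\in\Z$, the hyper-Kloosterman sum is
\begin{equation}\label{eq:Kl}
\Kl(a,n,c;\q,\dd)=\sums_{x_1\bmod c_1}\cdots\sums_{x_{N-2}\bmod c_{N-2}}
e\Bigg(\sum_{j=1}^{N-1}\frac{d_jx_j\overline{x_{j-1}}}{c_{j-1}}\Bigg),
\end{equation}
where $x_0=\overline a$, $x_{N-1}=1$ and, here and in every sum over $\dd$ and $n$, we put $d_{N-1}=n$. The summand is well defined because $d_j/c_{j-1}=q_j/c_j$ for $j\leq N-2$. For $N=2$ the sum is $e(an/c)$.

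Let $F$ be a symbol with complex coefficients $A(m_1,\dots,m_{N-1})$, where $A(1,\dots,1)=1$. Its dual $\widetilde F$ has the coefficients
\[
B(\m)=B(m_1,\dots,m_{N-1})=A(m_{N-1},\dots,m_1).
\]
We make three assumptions. The first is that, for some $\sigma>0$,
\begin{equation}\label{eq:growth}
A(m_1,\dots,m_{N-1})\ll(m_1\cdots m_{N-1})^\sigma .
\end{equation}
The second is the pair of Hecke relations
\begin{align}
A(1,\dots,1,n)B(\m)&=\sum_{\substack{d_0\cdots d_{N-1}=n\\ d_j\mid m_j\ (1\leq j\leq N-1)}}
B\Big(\frac{m_1d_0}{d_1},\dots,\frac{m_{N-1}d_{N-2}}{d_{N-1}}\Big),\label{eq:hecke1}\\
A(n,1,\dots,1)B(\m)&=\sum_{\substack{d_0\cdots d_{N-1}=n\\ d_{j-1}\mid m_j\ (1\leq j\leq N-1)}}
B\Big(\frac{m_1d_1}{d_0},\dots,\frac{m_{N-1}d_{N-1}}{d_{N-2}}\Big).\label{eq:hecke2}
\end{align}
These are the relations of \cite{KZ} written in terms of $B$. In \eqref{eq:hecke2} both the $m_j$ and the $d_j$ have been numbered in reverse.

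Throughout, $\chi$ is a \emph{primitive} Dirichlet character and $f\geq1$ is its conductor. The Gauss sums $\tau(\chi)$ and $g(\chi,b,n)$ are given in Definition \ref{def:gauss}. For $\Re(s)>1+\sigma$ put
\[
L(s,F\times\chi)=\sum_{n=1}^\infty\frac{A(1,\dots,1,n)\chi(n)}{n^s},\qquad
L(s,\widetilde F\times\chib)=\sum_{n=1}^\infty\frac{A(n,1,\dots,1)\chib(n)}{n^s}.
\]
The third assumption is that there are meromorphic functions $G_+$ and $G_-$ such that every $L(s,F\times\chi)$ extends to an entire function with
\begin{equation}\label{eq:FE}
L(s,F\times\chi)=\tau(\chi)^Nf^{-Ns}G_\chi(s)L(1-s,\widetilde F\times\chib)\qquad(\Re(s)<-\sigma),
\end{equation}
where $G_\chi=G_\pm$ when $\chi(-1)=\pm1$.

Finally, define the weight
\begin{equation}\label{eq:weight}
w_s(\dd,n)=\frac{1}{n^{1-s}c^{Ns-1}}\prod_{j=1}^{N-2}\frac{d_j^{(N-j)s-1}}{q_j^{(N-1-j)s}}
=c^{1-s}\prod_{j=1}^{N-1}\frac{1}{c_{j-1}^{\,s}\,d_j^{1-s}}.
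\end{equation}
The two expressions agree because $c_0c_1\cdots c_{N-2}=c^{N-1}\prod_{j=1}^{N-2}(q_j/d_j)^{N-1-j}$.

\begin{theorem}[Voronoi formula on $\GL(N)$, K{\i}ral--Zhou]\label{thm:voronoi}
Under these three assumptions, for $(a,c)=1$ the series
\[
L_\q(s,F,a/c)=\sum_{n=1}^\infty\frac{A(q_{N-2},\dots,q_1,n)}{n^s}\,e\Big(\frac{\overline an}{c}\Big)
\qquad(\Re(s)>1+\sigma)
\]
extends to an entire function. For $\Re(s)<-\sigma$ it satisfies
\begin{equation}\label{eq:voronoi}
\begin{split}
L_\q(s,F,a/c)={}&\sum_\pm\frac{G_+(s)\mp G_-(s)}{2}\\
&\times\sum_\dd\sum_{n=1}^\infty A(n,d_{N-2},\dots,d_1)\,w_s(\dd,n)\Kl(a,\pm n,c;\q,\dd).
\end{split}
\end{equation}
\end{theorem}

\begin{theorem}[Voronoi formula with Gauss sums, K{\i}ral--Zhou]\label{thm:gauss}
Under the same assumptions, let $c=\ell f$ with $\ell\in\N$. For $\Re(s)>1+\sigma$ and $\Re(s)<-\sigma$ respectively, define
\begin{align*}
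H(\q;c,\chi,s)&=\ell^{2s-1}\sum_{n=1}^\infty\frac{A(q_{N-2},\dots,q_1,n)\,g(\chib,c,n)}{n^s},\\
G(\q;c,\chi,s)&=\ell^{2s-1}\chi(-1)G_\chi(s)\\
&\quad\times\sum_{\substack{\dd\\ f\mid c_1,\dots,c_{N-2}}}\sum_{n=1}^\infty
A(n,d_{N-2},\dots,d_1)\,w_s(\dd,n)\prod_{j=1}^{N-1}g(\chi,c_{j-1},d_j).
\end{align*}
Both extend to entire functions, and
\begin{equation}\label{eq:HG}
H(\q;c,\chi,s)=G(\q;c,\chi,s).
\end{equation}
\end{theorem}

The Gauss sums and hyper-Kloosterman sums are bounded as functions of $n$. So by \eqref{eq:growth}, all the series in these theorems converge absolutely in the stated half planes.

\begin{remark}[Plan of the article]
Theorems \ref{thm:voronoi} and \ref{thm:gauss}, together with their equivalence, make up the main result of \cite{KZ}, Theorem 1.3 there. Section \ref{sec:gauss} contains the identity for Gauss sums. Theorem \ref{thm:gauss} is proved in Section \ref{sec:factor}, and the equivalence in Section \ref{sec:equiv}. The multiplicativity of $A$, which is also listed as a hypothesis in \cite{KZ}, is never invoked.
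\end{remark}

\begin{example}[A prime modulus on $\GL(3)$]
Take $N=3$, $q_1=1$, $c=p$ prime and $\chi$ trivial. Then \eqref{eq:HG} is the untwisted functional equation with both sides multiplied by $p^s$ times
\[
(W^{-1}B)(p,1)=A(1,p)-A(p,1)p^{-s}+p^{-2s}-p^{s-1}.
\]
The proof never requires us to compute this factor.
\end{example}

We close by saying what is taken from earlier work. The reduction to Gauss sums is that of \cite{KZ}. The statements of Lemmas \ref{lem:gauss} and \ref{lem:kl} are Lemmas 2.5 and 3.4 of \cite{KZ}. We prove both without evaluating any imprimitive Gauss sum. For the first we sort residues by a greatest common divisor, as Miller and Zhou do in \cite[Lemma 3.2]{MZ}. For the second we use the classical view of a hyper-Kloosterman sum as a multiplicative convolution. At a prime, the Hecke relations are Pieri's rule, and writing that rule as an ordered product of local operators is familiar in combinatorics; see Fomin \cite{Fo}.

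The new step is to apply such a factorization to the Voronoi formula and to recognize the Gauss sums as quotients of matching factors. In our notation, the $n$-th coefficient of the double Dirichlet series of \cite{KZ} is $n^sL\cdot(V_0^{-1}B)(n,\q)$, so that series accounts for one of the $N$ factors of $W^{-1}$. Treating all the factors alike removes the second complex variable, the averaged formula \cite[Theorem 3.1]{KZ} with its change of variables, and the separate argument for $N=2$. The nested inversion of \cite[Proposition 3.3]{KZ} becomes M\"obius inversion in one variable.

\section{Background on Gauss sums}\label{sec:gauss}

\begin{definition}\label{def:gauss}
For a positive multiple $b$ of $f$ and $n\in\Z$, let
\[
g(\chi,b,n)=\sums_{u\bmod b}\chi(u)e\Big(\frac{nu}{b}\Big),\qquad \tau(\chi)=g(\chi,f,1).
\]
\end{definition}

We use only the following basic facts; see \cite[Chapter 9]{MV}. Each character of $(\Z/M\Z)^\times$ is induced by a unique primitive character $\chi$, whose conductor $f$ divides $M$. For $b\mid M$, it is trivial on the units congruent to $1$ modulo $b$ if and only if $f\mid b$. Moreover,
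\begin{equation}\label{eq:tau}
g(\chi,f,n)=\chib(n)\tau(\chi)\quad(n\in\Z),\qquad \tau(\chi)\tau(\chib)=\chi(-1)f.
\end{equation}

\begin{lemma}\label{lem:gauss}
For $x,k\in\N$,
\[
\sum_{d\mid x}\chi(d)\,g(\chi,xf/d,k)=
\begin{cases}x\,\tau(\chi)\,\chib(k/x)&\text{if }x\mid k,\\ 0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Both sides equal $\sum_{r\bmod xf}\chi(r)e(kr/xf)$. For the left side, write $r=du$ with $d=(r,xf)$ and $u$ a unit modulo $xf/d$. A nonzero term has $(d,f)=1$, and hence $d\mid x$. For the right side, note that the shift $r\mapsto r+f$ multiplies the sum by $e(k/x)$, so the sum vanishes unless $x\mid k$. If $x\mid k$, it is $x\,g(\chi,f,k/x)$, and \eqref{eq:tau} applies.
\end{proof}

\section{The Voronoi formula}

\subsection{Factorization of the Hecke relations}\label{sec:factor}

Fix $\chi$ and $s$. On functions $\Phi(x,y)$ of two integer variables, define
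\begin{align*}
U\Phi(x,y)&=\sum_{d\mid x}\frac{\chi(d)}{d^{s}}\,\Phi\Big(\frac xd,yd\Big),&
K\Phi(x,y)&=\sum_{k\mid xy}\frac{g(\chi,xf,k)}{\tau(\chi)\,x^sk^{1-s}}\,\Phi\Big(k,\frac{xy}k\Big),\\
V\Phi(x,y)&=\sum_{d\mid y}\frac{\chib(d)}{d^{1-s}}\,\Phi\Big(xd,\frac yd\Big),&
J\Phi(x,y)&=\sum_{k\mid xy}\frac{g(\chib,yf,k)}{\tau(\chib)\,y^{1-s}k^{s}}\,\Phi\Big(\frac{xy}k,k\Big).
\end{align*}
Divisors are positive, and every positive integer divides $0$.

Pad each $\m\in\N^{N-1}$ with $m_0=m_N=0$. For $0\leq j\leq N-1$, let $U_j$ and $V_j$ be the operators on functions of $\m$ obtained by applying $U$ and $V$ to the pair $(m_j,m_{j+1})$. Define $J_0$ and $K_1,\dots,K_{N-1}$ in the same way. All of them leave the two zeros in place. For example,
\begin{equation}\label{eq:J0}
J_0B(\ell,\q)=\frac{\ell^{s-1}}{\tau(\chib)}\sum_{n=1}^\infty\frac{g(\chib,\ell f,n)}{n^s}\,B(n,\q).
\end{equation}
Only $U_0$, $J_0$, $V_{N-1}$ and $K_{N-1}$ involve infinite sums. We apply these four to $B$ alone, taking $\Re(s)>1+\sigma$ for the first two and $\Re(s)<-\sigma$ for the last two. The sums then converge absolutely by \eqref{eq:growth}. Identities containing these operators are meant in that sense.

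\begin{lemma}\label{lem:ops}
The operators have the following properties.
\begin{enumerate}
\item[\textup{(i)}] $U_jK_j=V_j$ for $1\leq j\leq N-1$, and $V_0J_0=U_0$.
\item[\textup{(ii)}] $U_iV_j=V_jU_i$ for $i>j$.
\item[\textup{(iii)}] Each of $V_0,U_1,\dots,U_{N-1}$ is invertible. Its inverse is obtained by inserting $\mu(d)$ in the finite sum that defines it.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The move $(x,y)\mapsto(x/d,yd)$ preserves $xy$. So for $x\geq1$ and $y\geq 0$,
\[
UK\Phi(x,y)=\sum_{k\mid xy}\frac{\Phi(k,xy/k)}{\tau(\chi)\,x^sk^{1-s}}\sum_{d\mid x}\chi(d)\,g(\chi,xf/d,k).
\]
By Lemma \ref{lem:gauss}, only the terms $k=xh$ with $h\mid y$ survive, and such a term is $\chib(h)h^{s-1}\Phi(xh,y/h)$. Hence $UK=V$. Exchanging $x$ with $y$, $\chi$ with $\chib$, and $s$ with $1-s$ gives $VJ=U$ for $y\geq1$ and $x\geq0$.

(ii) If $i>j+1$, the two operators act on disjoint pairs of variables. If $i=j+1$, write $(x,y,z)=(m_j,m_{j+1},m_{j+2})$. In either order the composite sends $\Phi$ to
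\[
\sum_{dh\mid y}\frac{\chi(d)\chib(h)}{d^sh^{1-s}}\,\Phi\Big(xh,\frac{y}{dh},zd\Big).
\]

(iii) This is M\"obius inversion, since $\chi(d)d^{-s}$ and $\chib(d)d^{s-1}$ are completely multiplicative.
\end{proof}

Put $W=V_0U_{N-1}\cdots U_1$ and $P_s=W^{-1}B$. By (iii), each value $P_s(\m)$ is a finite linear combination of functions $r^s$ with $r$ a positive rational number. In particular it is entire in $s$.

\begin{theorem}\label{thm:factor}
As functions on $\N^{N-1}$,
\begin{align}
J_0B&=L(s,F\times\chi)\,P_s&&(\Re(s)>1+\sigma),\label{eq:left}\\
K_1\cdots K_{N-1}B&=L(1-s,\widetilde F\times\chib)\,P_s&&(\Re(s)<-\sigma).\label{eq:right}
\end{align}
\end{theorem}

\begin{proof}
Expand $U_{N-1}\cdots U_0B(\m)$ from the left, and call the summation variable of $U_j$ by the name $d_j$. No operator to the left of $U_j$ changes $m_j$, so $d_j$ runs over the divisors of the original $m_j$. In the end $m_j$ has become $m_jd_{j-1}/d_j$, and the weight is $\chi(n)n^{-s}$ with $n=d_0\cdots d_{N-1}$. Likewise, in $V_0\cdots V_{N-1}B(\m)$ the variable $d_j$ runs over the divisors of the original $m_{j+1}$, the entry $m_j$ becomes $m_jd_j/d_{j-1}$, and the weight is $\chib(n)n^{s-1}$. Thus \eqref{eq:hecke1} and \eqref{eq:hecke2} give
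\[
U_{N-1}\cdots U_0B=L(s,F\times\chi)B,\qquad
V_0\cdots V_{N-1}B=L(1-s,\widetilde F\times\chib)B.
\]
By (ii) and (i),
\[
WJ_0B=U_{N-1}\cdots U_1V_0J_0B=U_{N-1}\cdots U_0B=L(s,F\times\chi)B.
\]
By (i) and (ii), we have $(U_{N-1}\cdots U_j)K_j=V_j(U_{N-1}\cdots U_{j+1})$, where an empty product is the identity. Using this for $j=1,\dots,N-1$ in turn gives
\[
WK_1\cdots K_{N-1}B=V_0\cdots V_{N-1}B=L(1-s,\widetilde F\times\chib)B.
\]
Now apply $W^{-1}$ to the last two displays.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
We evaluate Theorem \ref{thm:factor} at $\m=(\ell,\q)$. By \eqref{eq:J0} and \eqref{eq:left},
\begin{equation}\label{eq:HP}
H(\q;c,\chi,s)=\tau(\chib)\,\ell^sP_s(\ell,\q)\,L(s,F\times\chi),
\end{equation}
and the right side is entire.

Next expand $K_1\cdots K_{N-1}B(\ell,\q)$ from the left, writing $d_j$ for the summation variable of $K_j$. For $j\leq N-2$, the operator $K_j$ replaces the pair $(c_{j-1}/f,\,q_j)$ by $(d_j,\,c_j/f)$, and the condition on $d_j$ is exactly that $c_j/f$ be an integer. The last operator replaces $(c_{N-2}/f,\,0)$ by $(n,0)$, with $n=d_{N-1}\in\N$ arbitrary. Therefore
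\[
K_1\cdots K_{N-1}B(\ell,\q)=\frac{f^{(N-1)s}}{\tau(\chi)^{N-1}}
\sum_{\substack{\dd\\ f\mid c_1,\dots,c_{N-2}}}\sum_{n=1}^\infty B(\dd,n)
\prod_{j=1}^{N-1}\frac{g(\chi,c_{j-1},d_j)}{c_{j-1}^{\,s}\,d_j^{1-s}}.
\]
Comparing with \eqref{eq:weight}, and then using \eqref{eq:tau} and \eqref{eq:right}, we find for $\Re(s)<-\sigma$ that
\begin{align*}
G(\q;c,\chi,s)&=\ell^s\chi(-1)f^{1-Ns}\tau(\chi)^{N-1}G_\chi(s)\,K_1\cdots K_{N-1}B(\ell,\q)\\
&=\tau(\chib)\,\ell^sP_s(\ell,\q)\cdot\tau(\chi)^Nf^{-Ns}G_\chi(s)L(1-s,\widetilde F\times\chib).
\end{align*}
By the functional equation \eqref{eq:FE}, this is the right side of \eqref{eq:HP}.
\end{proof}

\subsection{Equivalence of the two formulas}\label{sec:equiv}

It remains to take Fourier transforms on the group $(\Z/c\Z)^\times$.

\begin{lemma}\label{lem:kl}
Let $f\mid c$, let $\dd$ be as in \eqref{eq:cj}, and let $n=d_{N-1}\in\Z$. Then
\[
\sums_{a\bmod c}\chi(a)\Kl(a,n,c;\q,\dd)=
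\begin{cases}\displaystyle\prod_{j=1}^{N-1}g(\chi,c_{j-1},d_j)&\text{if }f\mid c_1,\dots,c_{N-2},\\[1ex] 0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Let $M=c_0\cdots c_{N-2}$ and $\Gamma=(\Z/M\Z)^\times$. Reduction maps $\Gamma$ onto $(\Z/c_j\Z)^\times$, so a sum over the latter group is $\phi(c_j)/\phi(M)$ times the same sum over $\Gamma$. Lift the variables $x_0=\overline a,x_1,\dots,x_{N-2}$ of \eqref{eq:Kl} to $\Gamma$ in this way. Since $x_{N-1}=1$, the substitution $u_j=x_j\overline{x_{j-1}}$ for $1\leq j\leq N-1$ is a bijection of $\Gamma^{N-1}$, and $u_1\cdots u_{N-1}=a$. The sum therefore splits as
\[
\prod_{j=1}^{N-1}\Bigg(\frac{\phi(c_{j-1})}{\phi(M)}\sum_{u\in\Gamma}\chi(u)\,e\Big(\frac{d_ju}{c_{j-1}}\Big)\Bigg).
\]
If $f\mid c_{j-1}$, the $j$-th factor is $g(\chi,c_{j-1},d_j)$. Otherwise there is $v\in\Gamma$ with $v\equiv1\pmod{c_{j-1}}$ and $\chi(v)\neq1$, and replacing $u$ by $uv$ shows that the factor is zero.
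\end{proof}

\begin{proposition}\label{prop:equiv}
Fix $c$ and $\q$. The conclusion of Theorem \ref{thm:voronoi} holds for all $a$ coprime to $c$ if and only if the conclusion of Theorem \ref{thm:gauss} holds for all primitive $\chi$ of conductor dividing $c$.
\end{proposition}

\begin{proof}
Let $R(s,a)$ be the right side of \eqref{eq:voronoi}. For each such $\chi$ we have, in the respective half planes,
\begin{align*}
\sums_{a\bmod c}\chi(a)L_\q(s,F,a/c)&=(c/f)^{1-2s}H(\q;c,\chi,s),\\
\sums_{a\bmod c}\chi(a)R(s,a)&=(c/f)^{1-2s}G(\q;c,\chi,s).
\end{align*}
The first identity follows from Definition \ref{def:gauss} on replacing $a$ by $\overline a$. The second follows from Lemma \ref{lem:kl}, because $g(\chi,b,-n)=\chi(-1)g(\chi,b,n)$ and
\[
\frac{G_+-G_-}{2}+\chi(-1)\frac{G_++G_-}{2}=\chi(-1)G_\chi .
\]
These $\chi$ induce each character of $(\Z/c\Z)^\times$ exactly once. Both systems are therefore inverted by multiplying by $\chib(a)/\phi(c)$ and summing over $\chi$. In each direction we form finite linear combinations with entire coefficients, so entire continuation and equality pass from either formula to the other.
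\end{proof}

Theorem \ref{thm:voronoi} now follows from Theorem \ref{thm:gauss} and Proposition \ref{prop:equiv}.

\end{document}
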